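\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[A dichotomy for the Favard length of random Cantor sets]{A dichotomy for the Favard length of random Cantor sets, with exact constants}
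\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic Favard length of every non-deterministic, stochastically self-similar planar set of similarity dimension one generated by homotheties with a common ratio. No grid structure, uniformity or separation is assumed. If in some direction the projected construction is deterministic and its limit is a finite union of intervals, then the Favard length of the $n$th step, multiplied by $n/\log n$, converges. In every other case it converges after multiplication by $n$. The convergence holds in expectation and almost surely, both limits are explicit, and the limiting constants are positive when the pieces do not overlap. This extends a theorem of Chang, Shmerkin and Suomala, who found the limit for non-degenerate uniform grid models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

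\subsection{The Favard length problem for random sets}

Write $\proj_\theta z=z\cdot(\cos\theta,\sin\theta)$. The \emph{Favard length} of a compact set $S\subset\R^2$ is
\[
\Fav(S)=\int_0^\pi|\proj_\theta S|\,d\theta .
\]
By Besicovitch's theorem it vanishes when $S$ is purely unrectifiable and of finite length. One then asks how quickly $\Fav(S(r))$ tends to zero, where $S(r)$ is the closed $r$-neighborhood of $S$. P.~Mattila \cite{Mattila} showed that $\Fav(S(r))\gtrsim 1/\log(1/r)$ if $S$ has positive length.

For deterministic self-similar sets the problem is wide open. The Favard length of the $n$th step of the four-corner Cantor set is $\gtrsim\log n/n$, by M.~Bateman and A.~Volberg \cite{BV}. It is $\lesssim_\eps n^{-1/5+\eps}$, by C.~Marshall's improvement \cite{Marshall} of the power law of F.~Nazarov, Y.~Peres and A.~Volberg \cite{NPV}. Self-similar sets with rotations whose decay exponent is arbitrarily close to one were recently constructed in \cite{JMMR}.

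More is known for random sets. Expected decay of order $1/n$ was proved for particular models by Y.~Peres and B.~Solomyak \cite{PS}, S.~Zhang \cite{Zhang}, and D.~Vardakis and A.~Volberg \cite{VV}. The last two authors suggested that this rate should hold for any reasonable random Cantor set. The work closest to ours is that of A.~Chang, P.~Shmerkin and V.~Suomala \cite{CSS}. They introduced a general class of models, and showed how to pass from expected to almost-sure decay within it. Their estimates for the expectation concern \emph{uniform grid models}, in which each square of an $L\times L$ grid is retained with probability exactly $1/L$. If such a model always retains one square per column, or always one per row, they proved that $\E\Fav(S_n)$ is comparable to $\log n/n$. Otherwise they computed $\lim n\E\Fav(S_n)$. Since then, their bounds have been transferred to nonlinear projections \cite{LMT}, and A.~Chang, D.~D\k{a}browski and G.~Del Nin \cite{CDD} have obtained two-sided estimates for random disc models with varying ratios.

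To our knowledge, no limit has been identified outside the non-degenerate uniform grid case, and even the order of decay was unknown for general non-uniform grids. We find the exact asymptotics for every model in the general class of \cite{CSS} that is not deterministic.

\subsection{Main results}\label{sec:main}

Fix $\rho\in(0,1)$ and a compact set $J_0\subset\R^2$ with non-empty interior. A \emph{model} is a random list $\X=(N;b_1,\dots,b_N)$ of points of $\R^2$ such that $N$ is bounded, $\E N=1/\rho$, and the maps $h_i(z)=\rho z+b_i$ send $J_0$ into itself. Replace $J_0$ by the pieces $h_i(J_0)$, and repeat in every piece with an independent copy of $\X$. Let $S_n$ be the union of the pieces of generation $n$, and let $S=\bigcap_n S_n$. Let $Z_n$ be $\rho^n$ times the number of these pieces, counted with multiplicity, and let $Z=\lim Z_n$. If $N$ is constant, then $Z=1$.

Put $\D=\sum_i\delta_{b_i}$. We use the following terms.
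\begin{itemize}
\item The model is \emph{non-deterministic} if the measure $\D$ is not almost surely constant.
\item A direction $\theta$ is \emph{degenerate} if the measure $\proj_\theta\D$ is almost surely constant. Then $A_\theta=\proj_\theta S$ is a deterministic self-similar subset of $\R$.
\item A degenerate direction is \emph{columnar} if $A_\theta$ is a finite union of intervals of positive length.
\end{itemize}
A non-deterministic model has only finitely many degenerate directions modulo $\pi$ (Lemma~\ref{lem:var}).

Two quantities enter the limits. Let $\nu$ be the \emph{mean measure}, that is, the probability measure with $\nu=\rho\,\E\sum_i h_i\nu$. If $\proj_\theta\nu$ has a density $f_\theta\in L^2(\R)$, set
\[
V(\theta)=\int_\R\Var\biggl(\sum_{i=1}^N f_\theta\Bigl(\frac{t-\proj_\theta b_i}{\rho}\Bigr)\biggr)dt .
\]
Otherwise set $V(\theta)=\infty$.

Next let $\theta$ be columnar, and call $\proj_{\theta+\pi/2}z$ the \emph{height} of $z$. The sets $\proj_\theta b_i+\rho A_\theta$ have disjoint interiors, and two of them can meet only at one of finitely many \emph{contact points} $p$. Each of the two corresponding first-generation parts of $S$ has exactly one point over $p$ (see \S\ref{sec:columnar}). Let $W_p^-$ be the height of the point in the left part, and $W_p^+$ that of the point in the right part. Set
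\[
\Delta(\theta)=\sum_p\E\,|W_p^+-W_p^-| .
\]

\begin{theorem}\label{thm:main}
Let $\X$ be a non-deterministic model.
\begin{enumerate}
\item Suppose that no direction is columnar. Then $c_\X=\int_0^\pi\frac{2}{V(\theta)}\,d\theta$ is finite, $n\,\E\Fav(S_n)\to c_\X$, and almost surely
\[
\lim_{n\to\infty}n\Fav(S_n)=\lim_{r\downarrow0}\log_{1/\rho}(1/r)\Fav(S(r))=c_\X Z .
\]
If the pieces $h_i(J_0)$ almost surely have disjoint interiors, then $c_\X>0$.
\item Suppose that some direction is columnar. Then
\[
c_\X=\sum_{\theta\in[0,\pi)\text{ columnar}}\frac{4|A_\theta|^2}{\Delta(\theta)}
\]
is positive and finite, $\frac{n}{\log n}\E\Fav(S_n)\to c_\X$, and almost surely
\[
\lim_{n\to\infty}\frac{n}{\log n}\Fav(S_n)=\lim_{r\downarrow0}\frac{\log_{1/\rho}(1/r)}{\log\log(1/r)}\Fav(S(r))=c_\X .
\]
\end{enumerate}
\end{theorem}

Thus any amount of randomness forces $\E\Fav(S_n)\lesssim\log n/n$, and for non-overlapping models there are exactly two rates of decay. For uniform grid models, part (1) is the limit theorem of \cite{CSS}, while part (2) turns their two-sided estimate into a limit. We also determine the behavior of individual projections, in every non-degenerate direction.

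\begin{theorem}\label{thm:direction}
If $\theta$ is not degenerate, then $V(\theta)\in(0,\infty]$ and
\[
n\,\E|\proj_\theta S_n|\to\frac{2}{V(\theta)},\qquad
n\,|\proj_\theta S_n|\to\frac{2Z}{V(\theta)}\quad\text{almost surely}.
\]
\end{theorem}

Non-determinism cannot be dropped, since a deterministic model can produce a segment. Our results say nothing about the four-corner set itself. We also do not treat rotations or unequal ratios.

\subsection{Ideas of proof and connections to branching processes}

The pieces that meet a fixed line form a critical branching process with a continuum of types, and Theorem~\ref{thm:direction} is a Kolmogorov estimate for this process. The proofs in \cite{PS,CSS} condition on the first surviving square and count patterns in its address. We work instead with the recursion for the function $u_n(t)=\P[t\in\proj_\theta S_n]$. Recursions for expected projection lengths were used for disc models in \cite{Zhang,VV,CDD}. As in the classical proof of Kolmogorov's estimate \cite{KNS}, the aim is to show that $1/\int u_n$ grows by about $V/2$ at each step. The difficulty is that $\proj_\theta\nu$ may be singular, so we have no spectral gap to control the shape of $u_n$.

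For the upper bound we use the logarithmic Laplace transform, a standard tool for branching processes. At each step the integral of $-\log(1-\lambda u_n)$ drops by at least a \emph{convex} functional, which is essentially half a variance. By convexity we may smooth before estimating, so weak convergence of $u_n/\int u_n$ suffices. For the lower bound we follow $\int f_\theta^2/u_n$. This is a weighted second moment argument in the spirit of R.~Lyons \cite{Lyons}. Ordering the children suitably gains the factor $2$ that the usual argument loses.

At angle $s$ from a degenerate direction, every gap of $A_\theta$ near its left endpoint that is longer than a multiple of $s$ contributes $\gtrsim s$ to the variance. We show that either there are polynomially many such gaps, or $A_\theta$ is a finite union of intervals. In the first case $1/V$ has an integrable singularity. In the second case $V\approx s\Delta/|A_\theta|^2$ for most $s$, and integration over $1/n<|s|<1$ produces the logarithm.

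\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets up the recursion and gives examples. Section~\ref{sec:as} reduces the almost-sure statements to statements about expectations. Section~\ref{sec:decay} proves upper bounds with unspecified constants. Section~\ref{sec:sharp} identifies the constants and completes both proofs. Appendix~\ref{sec:positive} contains the standard lower bound for non-overlapping models.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

The model is fixed and non-deterministic from now on, and $N\le M$. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the model. Further dependence is shown by subscripts. We write $\hat g(\xi)=\int e^{-i\xi\cdot t}g(t)\,dt$, and similarly for measures. We put $\eta_r(t)=r^{-1}(1-|t|/r)_+$, a probability density with Lipschitz constant $r^{-2}$.

\subsection{Stochastically self-similar fractals}

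The pieces are indexed by the vertices $v$ of a Galton--Watson tree. The piece at $v$ is $h_v(J_0)$, where $h_v(z)=\rho^{|v|}z+b_v$. A superscript $v$ denotes the copy of an object that is built from the subtree rooted at $v$. Since $N$ is bounded and $\E N>1$, the martingale $Z_n$ is bounded in $L^2$, and $q:=\P[S\ne\varnothing]>0$; see \cite[Chapters 5 and 12]{LP}.

Let $\beta=\rho\,\E\D$, a compactly supported probability measure, and let $b^{(0)},b^{(1)},\dots$ be independent with law $\beta$. Then $\nu$ is the law of $\sum_{l\ge0}\rho^lb^{(l)}$. Its support $F\subset J_0$ consists of all such sums with digits in $\supp\beta$.

We treat construction steps and neighborhoods together. Throughout, $(E_n)$ denotes either $(S_n)$ or $(S(\rho^n\diam J_0))$. In both cases
\begin{equation}\label{eq:E}
E_{n+1}\subset E_n\subset F(C\rho^n),\qquad
E_{n+k}=\bigcup_{|v|=k}h_v(E_n^v),\qquad
\P[J_0\subset E_0]\ge q .
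\end{equation}

\subsection{The recursion for the hitting probability}

Let $P:\R^2\to\R$ be linear, with norm between $1$ and $2$. For a function $g$ on $\R$, define
\[
U_ig(t)=g\Bigl(\frac{t-Pb_i}{\rho}\Bigr),\qquad \bT g=\sum_{i=1}^NU_ig,\qquad Tg=\E\,\bT g .
\]
If $g$ is the density of a random variable $X$ independent of $b^{(0)}$, then $Tg$ is the density of $Pb^{(0)}+\rho X$. So $T$ preserves integrals, and $Tf=f$ if $P\nu$ has a density $f$. Put
\[
u_n(t)=\P[t\in PE_n],\qquad \mu_n=\mu_n(P)=\int u_n=\E|PE_n|>0 .
\]
By \eqref{eq:E}, the functions $u_n$ decrease, are supported in a fixed interval, and satisfy
\begin{equation}\label{eq:rec}
u_{n+1}=\Phi(u_n),\qquad\text{where }\Phi(g)=1-\E\prod_{i=1}^N(1-U_ig).
\end{equation}
For $0\le g'\le g\le1$ and $0\le\lambda\le1$ we have
\begin{equation}\label{eq:Phi}
0\le\Phi(g)-\Phi(g')\le T(g-g'),\qquad \Phi(\lambda g)\ge\lambda\Phi(g).
\end{equation}
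The last inequality holds because $\lambda\mapsto\Phi(\lambda g)$ is concave and vanishes at $0$.

For $g\in L^2(\R)$ define
\[
\cV(g)=\int\Var(\bT g(t))\,dt,\qquad \cB(g)=\E\sum_{i\ne j}\int U_ig\,U_jg .
\]
Then $\cV^{1/2}$ is a seminorm, and $\cV(g)^{1/2}\le M\|g\|_2$. Expanding the square gives $\cV(g)=\cB(g)+\|g\|_2^2-\|Tg\|_2^2$. In particular,
\begin{equation}\label{eq:VB}
\cV(f)=\cB(f)\qquad\text{if $P\nu$ has a density $f\in L^2$.}
\end{equation}
Primes on $\D$ and $\bT$ denote independent copies, so that $\cV(g)=\frac12\E\|\bT g-\bT'g\|_2^2$.

\begin{lemma}\label{lem:var}
Let $P=\proj_\theta$, and let $g\in L^2$ be supported in $[-R,R]$.
\begin{enumerate}
\item There are only finitely many degenerate directions modulo $\pi$.
\item If $g\ge0$ and $\theta$ lies in a compact set $\Theta$ of non-degenerate directions, then $\cV(g)\gtrsim_{\Theta,R}(\int g)^2$.
\item If $\theta$ is not degenerate, then $\cV(g)\gtrsim_{\theta,R}\|g\|_2^2$.
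\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-zero signed measure with finite support projects to zero in only finitely many directions. If infinitely many directions were degenerate, a countable subfamily of them would give $\D=\D'$ almost surely.

(2) By Plancherel's theorem,
\[
\cV(g)=\frac{\rho^2}{2\pi}\int|\hat g(\rho\xi)|^2\Var\bigl(\widehat{P\D}(\xi)\bigr)\,d\xi .
\]
For $|\xi|\le1/R$ we have $|\hat g(\rho\xi)|\ge\frac12\int g$. The integral of the variance over this interval is continuous in $\theta$. If it vanishes, then by analyticity $P\D=P\D'$ almost surely, so $\theta$ is degenerate.

(3) We have $\bT g-\bT'g=\sigma*G$, where $\sigma=P\D-P\D'$ and $G=g(\cdot/\rho)$. The measure $\sigma$ is integer-valued and has total variation at most $2M$. For some $c_0=c_0(\theta)>0$, with probability at least $c_0$, we have $\sigma\neq0$ and the leftmost atom of $\sigma$ is at distance at least $c_0$ from the other atoms. On this event, for every $t$,
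\[
\|G\|_{L^2(-\infty,t+c_0)}\le\|\sigma*G\|_2+2M\|G\|_{L^2(-\infty,t)} .
\]
Iterating from $t=-R$ gives $\|G\|_2\lesssim_{c_0,R}\|\sigma*G\|_2$.
\end{proof}

\subsection{Examples}

\begin{example}
In a uniform grid model $\nu$ is Lebesgue measure on the unit square, and $\bT f_\theta(t)=L|\proj_\theta^{-1}(t)\cap S_1|$. So $V$ is the function of \cite{CSS}, up to the convention for angles. Looking at a corner square shows that only the axis directions can be degenerate. If they are, they are columnar, with $|A_\theta|=1$.

If one square is chosen uniformly and independently in each column, then $W_p^\pm$ are independent and uniform on $[0,1]$. Hence $\Delta=(L-1)/3$ and
\[
\frac{n}{\log n}\Fav(S_n)\to\frac{12}{L-1}\qquad\text{almost surely}.
\]
For a uniformly random permutation pattern both axes are columnar, $\Delta=(L^2-1)/(3L)$, and the limit is $24L/(L^2-1)$.
\end{example}

\begin{example}
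The disc model of \cite{VV} is rotation invariant and has no degenerate direction. So $V$ is constant, and $n\Fav(S_n)\to2\pi/V\in(0,\infty)$ almost surely.
\end{example}

\begin{example}
In the $4\times4$ grid, keep the four central squares with probability $\eps\in(0,1)$, and the four corner squares otherwise. No direction is degenerate. So $n\Fav(S_n)$ has a positive and finite limit however small $\eps$ is, in contrast with the case $\eps=0$.
\end{example}

\begin{example}
A projection of positive length need not create a logarithm. Take $\rho=\frac13$, $J_0=[0,\frac{15}2]\times[0,\frac32]$, $b_1=(0,0)$, $b_2=(1,1)$, and $b_3=(5,y)$ with $y$ uniform on $\{0,1\}$. The pieces are disjoint, and only $\theta=0$ is degenerate. Since $0,1,5$ are distinct modulo $3$, we have $|A_0|>0$. However, the images of $(\frac72,5)$ under the iterates of $t\mapsto t/3+5$ are infinitely many gaps of $A_0$. So part (1) of Theorem~\ref{thm:main} applies.
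\end{example}

\section{Passing from expectations to almost-sure limits}\label{sec:as}

The following is a variant of \cite[Theorem 3.1]{CSS} that allows the limit to be zero. The argument is theirs, and it uses a convexity observation of Bongers \cite{Bongers}.

\begin{proposition}\label{prop:as}
Let $\Lambda_n$ be either $\Fav(E_n)$ or $|\proj_\theta E_n|$. Let $a_n$ be either $1/n$ or $\log n/n$. If $\E\Lambda_n/a_n\to\kappa<\infty$, then $\Lambda_n/a_n\to\kappa Z$ almost surely.
\end{proposition}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:Phi}, $u_n-u_{n+1}\le T(u_{n-1}-u_n)$. So the differences $\E\Lambda_n-\E\Lambda_{n+1}$ decrease. They are therefore at most $2\E\Lambda_{\lfloor n/2\rfloor}/n\lesssim\log n/n^2$.

Let $k=\lceil4\log_{1/\rho}n\rceil$. By \eqref{eq:E}, $\Lambda_n\le\Sigma_n:=\rho^k\sum_{|v|=k}\Lambda^v_{n-k}$, and
\[
\E(\Sigma_n-\Lambda_n)=\E\Lambda_{n-k}-\E\Lambda_n\lesssim\log^2n/n^2 .
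\]
Given the first $k$ generations, the variables $\Lambda^v_{n-k}$ are independent and bounded. Hence $\E(\Sigma_n-Z_k\E\Lambda_{n-k})^2\lesssim\rho^k\le n^{-4}$. It follows that
\[
\E\bigl|\Lambda_n-Z_k\E\Lambda_{n-k}\bigr|/a_n\lesssim\log^2n/n .
\]
This is summable over perfect squares, so $\Lambda_n/a_n\to\kappa Z$ almost surely along the squares. Since $\Lambda_n$ decreases and $a_{(j+1)^2}/a_{j^2}\to1$, the whole sequence converges.
\end{proof}

\section{Expected decay of projections}\label{sec:decay}

\subsection{The decay rate}

This section proves the following bounds.

\begin{theorem}\label{thm:decay}
Let $n\ge1$.
\begin{enumerate}
\item If $\Theta$ is a compact set of non-degenerate directions, then $\E|\proj_\theta E_n|\lesssim_\Theta1/n$ for $\theta\in\Theta$.
\item If $\theta_0$ is degenerate, then for all $\theta\neq\theta_0$ close enough to $\theta_0$,
\[
\E|\proj_\theta E_n|\lesssim\frac{1}{n\,|\theta-\theta_0|^{1-\alpha}} .
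\]
Here $\alpha=0$ if $\theta_0$ is columnar, and $\alpha\in(0,\frac12]$ otherwise.
\end{enumerate}
\end{theorem}

\subsection{The non-degenerate case}

For $\lambda\in(0,1)$ put
\[
w_n=-\log(1-\lambda u_n),\qquad m_n=\int w_n .
\]
Then $\lambda u_n\le w_n\le\frac{\lambda}{1-\lambda}u_n$. The next lemma is the source of all our upper bounds.

\begin{lemma}[Loss of mass]\label{lem:loss}
We have $w_{n+1}\le Tw_n$. Moreover, for every probability measure $\eta$ on $\R$,
\[
m_n-m_{n+1}\ge\tfrac12\exp\bigl(-M\|w_n*\eta\|_\infty\bigr)\,\cV(w_n*\eta).
\]
\end{lemma}

\begin{proof}
For a bounded random variable $Y$ let $G(Y)=\E Y+\log\E e^{-Y}$. This functional is non-negative and convex. By Taylor's formula, $G(Y)=\int_0^1(1-\tau)\Var_\tau(Y)\,d\tau$, where $\Var_\tau$ is the variance under the measure with density $e^{-\tau Y}/\E e^{-\tau Y}$. If $0\le Y\le B$, this density is at least $e^{-B}$, and so
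\begin{equation}\label{eq:G}
G(Y)\ge\tfrac12e^{-B}\Var Y .
\end{equation}

By \eqref{eq:rec} and \eqref{eq:Phi}, $1-\lambda u_{n+1}\ge1-\Phi(\lambda u_n)=\E e^{-\bT w_n}$. That is,
\[
w_{n+1}(t)\le Tw_n(t)-G(\bT w_n(t)).
\]
This gives the first claim, and also $m_n-m_{n+1}\ge\int G(\bT w_n(t))\,dt$. Now $\bT(w_n*\eta)(t)=\int\bT w_n(t-\rho a)\,d\eta(a)$. By convexity,
\[
\int G(\bT w_n(t))\,dt\ge\int G\bigl(\bT(w_n*\eta)(t)\bigr)\,dt .
\]
Apply \eqref{eq:G} with $B=M\|w_n*\eta\|_\infty$.
\end{proof}

In the rest of this section $\lambda=\frac12$, so that $w_n\le\log2$ and $\mu_n/2\le m_n\le\mu_n$. Lemma~\ref{lem:loss} with $\eta=\delta_0$ gives $1/m_{n+1}-1/m_n\gtrsim\cV(w_n)/\mu_n^2$. Therefore
\begin{equation}\label{eq:crit}
\cV(w_n)\ge\kappa\mu_n^2\ \text{ for all }n\ge k
\quad\Longrightarrow\quad
\mu_n\lesssim\frac1{\kappa(n-k)}\ \text{ for all }n>k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(1)]
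Combine Lemma~\ref{lem:var}(2) with \eqref{eq:crit}, taking $k=0$.
\end{proof}

\subsection{The degenerate case}\label{sec:deg}

Let $\theta_0$ be degenerate, and use the coordinates $x=\proj_{\theta_0}$ and $y=\proj_{\theta_0+\pi/2}$. Then $N=L:=1/\rho$. We may label the points so that $b_i=(a_i,y_i)$ with constant $a_i$. Accordingly we write $b_v=(a_v,y_v)$. After a translation, $\min a_i=0$. The set
\[
A=A_{\theta_0}=\bigcup_i(a_i+\rho A)
\]
is the $x$-projection of $F$, and $\min A=0$. Put $P_s(x,y)=x+sy$. For $\theta=\theta_0+\arctan s$ we have
\begin{equation}\label{eq:jac}
\proj_\theta=(1+s^2)^{-1/2}P_s,\qquad d\theta=(1+s^2)^{-1}ds .
\end{equation}
Reflecting in $y$ if necessary, we need only consider small $s>0$.

The first half of the next proof is an argument about tilings of a half-line, of the kind found in \cite{Odlyzko}.

\begin{lemma}[Counting gaps]\label{lem:gaps}
Suppose that $A\ne\{0\}$ and that $A$ is not a finite union of intervals of positive length. Then there is $\alpha>0$ with the following property. For every $d>0$ and $0<r<1$, there are $\gtrsim_d r^{-\alpha}$ points $e\in A\cap[0,d]$ with $A\cap(e-r,e)=\varnothing$.
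\end{lemma}

\begin{proof}
Let $a$ be the least positive $a_i$. The sets $A$ and $\rho A$ agree on $(-\infty,a)$. Hence $A_\infty=\bigcup_j\rho^{-j}A$ agrees with $A$ there. It is closed and unbounded, and $\rho A_\infty=A_\infty$.

Suppose that $A_\infty=[0,\infty)$. Then $|A|>0$. The $L^k$ sets $a_v+\rho^kA$ with $|v|=k$ have union $A$ and total measure $|A|$, so they are disjoint up to null sets. Choose $k$ with $\rho^k\max A<a$. For almost every $t\le\max A$,
\[
\one_{[0,\infty)}(t)=\one_A(\rho^kt)=\one_A(t)+\sum_{|v|=k,\ a_v>0}\one_A(t-\rho^{-k}a_v).
\]
Solving for $\one_A$ from left to right shows, in finitely many steps, that $\one_A$ agrees almost everywhere with a step function. The set $A$ is closed, and its non-empty relatively open subsets have positive measure. So $A$ is a finite union of intervals of positive length, contrary to assumption.

Thus $A_\infty$ has a bounded gap. By scaling we may assume that its right endpoint $e$ lies in $(0,a)$. Choose $k$ so that $\rho^k\max A$ is less than the length of the gap. Every set $a_v+\rho^kA$ containing $e$ then has $a_v=e$. So $A_\infty$ agrees with $e+A_\infty$ in a neighborhood of $e$.

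Let $I=(-2e,2e)$. For a large fixed $l$, the maps $\psi_0(t)=\rho^lt$ and $\psi_1(t)=e+\rho^lt$ send $I$ to disjoint subintervals of $I$. Moreover, for $t\in I$, we have $\psi_i(t)\in A_\infty$ if and only if $t\in A_\infty$. The $2^j$ distinct points $\psi_{i_1}\circ\dots\circ\psi_{i_j}(0)$ therefore lie in $A_\infty$, and each is preceded by a gap of length at least $2e\rho^{lj}$. Multiplying by a fixed power of $\rho$ moves them into $[0,\min(a,d))$. The lemma follows with $\alpha=\log2/(l\log L)$.
\end{proof}

\begin{lemma}[Mass at scale $s$]\label{lem:mass}
Let $\eps\in(0,1)$, $0<s\le\frac12$ and $P=P_s$. If $n\ge C_\eps\log(1/s)$, then $u_n$ vanishes outside $(P_sF)(\eps s)$, and
\[
\int_{t-\eps s}^{t+\eps s}u_n\gtrsim_\eps s\mu_n\qquad\text{for every }t\in P_sF .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:E}. For the second, write $t=P_s\sum_l\rho^lz_l$ with $z_l\in\supp\beta$. Let $\eps'>0$. By compactness there is $p=p(\eps')>0$ such that, for every $z\in\supp\beta$, with probability at least $p$ some $b_i$ is within $\eps'$ of $z$ and has the same $x$-coordinate as $z$.

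Walk down the tree for $k$ steps. At step $l$ choose a child whose digit has the same $x$-coordinate as $z_l$. Such a child always exists. For $l<l_0$ require in addition that the digit be within $\eps'$ of $z_l$. With probability at least $p^{l_0}$ we reach a vertex $v$ with $|v|=k$, and then $P_sh_v(E^v_{n-k})$ lies within distance
\[
C(\eps'+\rho^{l_0})s+C\rho^k
\]
of $t$. Choose $\eps'$ and $l_0$, depending only on $\eps$, so that the first term is at most $\eps s/2$. Let $k$ be least such that the second term is at most $\eps s/2$. The subtree at $v$ is independent of the walk. So the integral is at least $p^{l_0}\rho^k\mu_{n-k}\gtrsim_\eps s\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}(2)]
It suffices to show that, for $P=P_s$ and small $s>0$,
\begin{equation}\label{eq:goal}
\cV(w_n)\gtrsim s^{1-\alpha}\mu_n^2\qquad\text{for }n\ge C\log(1/s).
\end{equation}
Indeed, \eqref{eq:crit} then gives the result for $n\ge2C\log(1/s)$. For smaller $n$ the bound $\mu_n\lesssim1$ is enough.

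Suppose first that $A=\{0\}$. Then the projection $y$ is non-degenerate, and $g(t)=w_n(st)$ is supported in a fixed interval. Lemma~\ref{lem:var}(2), applied to $g$ and $y$, gives $\cV(w_n)\gtrsim s(\int g)^2=m_n^2/s$. This implies \eqref{eq:goal}.

Now let $A\ne\{0\}$. Order the plane lexicographically. There is $c_0\in(0,1)$ such that the following event has probability at least $c_0$: the measure $\D-\D'$ is non-zero, and if $(a^*,y^*)$ is its first atom, then every other atom $(a^*,y)$ has $y\ge y^*+c_0$. Let $\eps=c_0/2$. Let $C_1\ge1$ bound $|y|$ on $F\cup\supp\beta$, and let $d$ be the least distance between distinct values of the $a_i$. For a large constant $C_2$, put
\[
\cE=\{e\in A\cap[0,d]:\ A\cap(e-C_2s,e)=\varnothing\}.
\]
Always $0\in\cE$. If $\theta_0$ is not columnar, Lemma~\ref{lem:gaps} gives $\#\cE\gtrsim s^{-\alpha}$, and we may assume that $\alpha\le\frac12$.

For $e\in\cE$ let $t_e$ be the least point of $P_sF\cap[e-C_1s,\infty)$, and let $I_e=[t_e-\eps s,t_e+\eps s]$. We have $|t_e-e|\le C_1s$, so the intervals $I_e$ are disjoint. Since $P_sF\subset A(C_1s)$, Lemma~\ref{lem:mass} shows that
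\begin{equation}\label{eq:vanish}
w_n=0\quad\text{on }\bigl(t_e-(C_2-2C_1-1)s,\ t_e-\eps s\bigr)\ \text{ and on }\bigl(-\infty,-(C_1+1)s\bigr).
\end{equation}

Assume that the event above occurs. Let $t\in I_e$, and evaluate $(\bT-\bT')w_n$ at the point $\rho t+a^*+sy^*$. An atom $(a,y)$ of $\D-\D'$ contributes a non-zero integer multiple of
\[
w_n\bigl(t-L(a-a^*)-Ls(y-y^*)\bigr).
\]
If $a>a^*$, the argument is at most $-d+O(s)$. If $a=a^*$ and $y>y^*$, then $2\eps<L(y-y^*)\le2LC_1$. In both cases the contribution vanishes by \eqref{eq:vanish}, provided $C_2$ is large and $s$ is small. Only the first atom remains. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mass},
\[
\cV(w_n)\ge\frac{c_0\rho}{2}\sum_{e\in\cE}\int_{I_e}w_n^2\gtrsim\#\cE\cdot s\mu_n^2 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{The exact constants}\label{sec:sharp}

\subsection{Two one-sided estimates}

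We prove an upper and a lower bound for $\mu_n$, each with the correct constant. Both allow the direction to depend on $n$, which we need near columnar directions.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $n\to\infty$ along a sequence. Let $P$, $r\in(0,1]$ and $\kappa$ depend on $n$, and put $\varphi=(P\nu)*\eta_r$. Suppose that
\[
1/n\le\kappa\le\cV(\varphi),\qquad\kappa=O(r),\qquad\|\varphi\|_\infty=O(1),
\]
and that $\mu_{\lfloor\tau n\rfloor}(P)\log n\to0$ for every $\tau>0$. Then $\limsup n\kappa\,\mu_n(P)\le2$.
\end{proposition}

\begin{proof}
Fix $\lambda\in(0,1)$ and $\tau\in(0,\frac12)$. Implicit constants may depend on these and on the sequence. Let $k=\lceil3\log_{1/\rho}n\rceil$. Consider $j$ with $2\tau n\le j<n$, and write $\bar m=m_{j-k}$. Then $\bar m=o(1/k)$, uniformly in $j$.

The function $T^kw_{j-k}/\bar m$ is the density of $P\sum_{l<k}\rho^lb^{(l)}+\rho^kX$, for a bounded random variable $X$. Since $r\gtrsim1/n$,
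\[
\|(T^kw_{j-k})*\eta_r-\bar m\varphi\|_\infty\lesssim\bar m\rho^kr^{-2}\lesssim\bar m/n .
\]
By Lemma~\ref{lem:loss} we have $w_j\le T^kw_{j-k}$, and the difference has integral $\bar m-m_j$. All these functions are supported in a fixed interval, and $\|\eta_r\|_2\le r^{-1/2}$. Hence
\begin{equation}\label{eq:close}
\|w_j*\eta_r\|_\infty\lesssim\bar m=o(1),\qquad
\|w_j*\eta_r-\bar m\varphi\|_2\lesssim\frac{\bar m}{n}+\frac{\bar m-m_j}{\sqrt r}.
\end{equation}

Put $\ell_j=1/m_j$, an increasing sequence. Then
\[
\frac{m_j-m_{j+1}}{\bar m^2}\le\ell_{j+1}-\ell_j,\qquad
\frac{\bar m-m_j}{\bar m}=m_j(\ell_j-\ell_{j-k}).
\]
Since $\cV^{1/2}$ is a bounded seminorm on $L^2$, Lemma~\ref{lem:loss} and \eqref{eq:close} give
\[
\sqrt\kappa\le\cV(\varphi)^{1/2}\le(1+o(1))\sqrt{2(\ell_{j+1}-\ell_j)}+o(\sqrt\kappa)+o(1)\,\frac{\ell_j-\ell_{j-k}}{k\sqrt\kappa}.
\]
Sum over $j$. The square roots add up to at most $\sqrt{2n\ell_n}$, and the differences $\ell_j-\ell_{j-k}$ add up to at most $k\ell_n$. Dividing by $n\sqrt\kappa$ and writing $\omega_n=\ell_n/(n\kappa)$, we get
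\[
1-2\tau-o(1)\le(1+o(1))\sqrt{2\omega_n}+o(1)\,\omega_n .
\]
Thus $\liminf\omega_n\ge(1-2\tau)^2/2$. Finally $\mu_n\le m_n/\lambda$. Let $\tau\to0$ and $\lambda\to1$.
\end{proof}

The lower bound rests on an elementary inequality.

\begin{lemma}\label{lem:order}
Let $1\le k\le M$. For $1\le i\le k$, let $\phi_i>0$ and $0<x_i\le\eps<1$. Then
\[
\frac{(\sum_i\phi_i)^2}{1-\prod_i(1-x_i)}\le\sum_i\frac{\phi_i^2}{x_i}+\frac1{2(1-\eps)^M}\sum_{i\ne j}\phi_i\phi_j .
\]
\end{lemma}

\begin{proof}
Order the indices so that $\phi_i/x_i$ is non-increasing. Put $p_i=x_i\prod_{j<i}(1-x_j)$. The denominator on the left equals $\sum p_i$. By Cauchy--Schwarz, the left side is at most $\sum\phi_i^2/p_i$. Moreover,
\[
\frac{\phi_i^2}{p_i}\le\frac{\phi_i^2}{x_i}\Bigl(1+(1-\eps)^{-M}\sum_{j<i}x_j\Bigr)
\le\frac{\phi_i^2}{x_i}+(1-\eps)^{-M}\sum_{j<i}\phi_i\phi_j .
\]
The last step uses $\phi_ix_j/x_i\le\phi_j$ for $j<i$. Now sum over $i$.
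\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that $P\nu$ has a density $f\in L^2$. Then for all $n$, all $\eps\in(0,q)$ and all $H>0$,
\[
\frac1{\mu_n}\le\frac H\eps+\frac{n\,\cV(f)}{2(1-\eps)^M}+\frac{n+1}{\eps}\int_{\{f>H\}}f^2 .
\]
\end{proposition}

\begin{proof}
Define $g_0=\eps\min(f/H,1)$ and $g_{j+1}=\min(\Phi(g_j),\eps)$. Since $u_0\ge q$ on $PJ_0\supset\supp f$, we have $g_0\le u_0$. By \eqref{eq:Phi} and $Tf=f$, induction gives, almost everywhere,
\[
g_j\le u_j,\qquad g_j\le\eps f/H,\qquad \Phi(g_j)\le\eps f/H .
\]
Put $Q(g)=\int f^2/g$, with the convention $0/0=0$, and put $\Omega=\eps^{-1}\int_{\{f>H\}}f^2$. Then $Q(g_0)\le H/\eps+\Omega$. The truncation at $\eps$ acts only where $f>H$, so $Q(g_{j+1})\le Q(\Phi(g_j))+\Omega$.

Suppose that $Q(g_j)<\infty$. Then $g_j$ and $f$ have the same zero set, up to a null set. For almost every $t$ we may therefore apply Lemma~\ref{lem:order} to $\phi_i=U_if(t)$ and $x_i=U_ig_j(t)$, omitting the indices where both vanish. Since $f(t)=\E\sum\phi_i$, Cauchy--Schwarz gives
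\[
\frac{f(t)^2}{\Phi(g_j)(t)}\le\E\,\frac{(\sum\phi_i)^2}{1-\prod(1-x_i)}
\le T\Bigl(\frac{f^2}{g_j}\Bigr)(t)+\frac{\E\sum_{i\ne i'}\phi_i\phi_{i'}}{2(1-\eps)^M}.
\]
Integrating and using \eqref{eq:VB}, we get $Q(\Phi(g_j))\le Q(g_j)+\frac12(1-\eps)^{-M}\cV(f)$. By induction, $Q(g_n)$ is at most the right side of the claimed inequality. To finish, note that
\[
1=\Bigl(\int f\Bigr)^2\le Q(g_n)\int g_n\le Q(g_n)\,\mu_n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:direction}}

Let $P=\proj_\theta$ with $\theta$ non-degenerate. Lemma~\ref{lem:var} shows that $V(\theta)>0$.

Fix $r\in(0,1]$, and let $\varphi_r=(P\nu)*\eta_r$. By Theorem~\ref{thm:decay}(1), Proposition~\ref{prop:upper} applies with $\kappa=\cV(\varphi_r)>0$. Hence $\limsup n\mu_n\le2/\cV(\varphi_r)$. We claim that $\cV(\varphi_r)\to V(\theta)$ as $r\to0$. If $P\nu$ has an $L^2$ density, then $\varphi_r$ converges to it in $L^2$, and the claim follows. If not, then $\|\varphi_r\|_2\to\infty$ by weak compactness, and the claim follows from Lemma~\ref{lem:var}(3). So $\limsup n\mu_n\le2/V(\theta)$.

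If $V(\theta)<\infty$, divide the bound of Proposition~\ref{prop:lower} by $n$. Let $n\to\infty$, then $H\to\infty$, and then $\eps\to0$. This gives $\liminf n\mu_n\ge2/V(\theta)$. Thus in all cases
\begin{equation}\label{eq:pointwise}
n\,\E|\proj_\theta E_n|\to2/V(\theta).
\end{equation}
The almost-sure statement follows from Proposition~\ref{prop:as}.\qed

\subsection{Columnar directions}\label{sec:columnar}

Let $\theta_0$ be columnar, and keep the notation of \S\ref{sec:deg}. Put $\gamma=\Delta(\theta_0)/|A|^2$.

Since $|A|>0$, for each $k$ the sets $a_v+\rho^kA$ with $|v|=k$ have disjoint interiors. In particular, the $a_i$ are distinct. Write $A_i=a_i+\rho A$. By an \emph{endpoint} of a finite union of intervals we mean an endpoint of one of its components. An endpoint $e$ of $A$ belongs to exactly one set $a_v+\rho^kA$ of each generation. So exactly one point of $S$ lies over $e$, and we call its height $Y_e$. The same applies to each first-generation part of $S$, which justifies the definition of $W_p^\pm$.

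Let $f_0=\one_A/|A|$, and let $T_s$ be the operator $T$ for $P=P_s$. Then $T_0f_0=f_0$. We approximate $P_s\nu$ by
\begin{equation}\label{eq:gsk}
g_{s,k}=T_s^kf_0=\frac1{|A|}\,\E\sum_{|v|=k}\one_{a_v+sy_v+\rho^kA}.
\end{equation}

\begin{lemma}[Overlap at contact points]\label{lem:overlap}
For each $k$, and all $s>0$ that are small enough in terms of $k$, we have $g_{s,k}\le2/|A|$ and
\[
\cB(g_{s,k})=(\gamma+O(\rho^k))\,s .
\]
\end{lemma}

\begin{proof}
The components of the sets $a_v+\rho^kA$ have disjoint interiors and length $\gtrsim\rho^k$. In \eqref{eq:gsk} they are shifted by $O(s)$. So for small $s$ no point is covered more than twice, which is the first claim.

By the independence of different subtrees,
\[
\cB(g_{s,k})=|A|^{-2}\,\E\sum_{v,v'}\bigl|(a_v+sy_v+\rho^{k+1}A)\cap(a_{v'}+sy_{v'}+\rho^{k+1}A)\bigr| .
\]
Here the sum is over ordered pairs in generation $k+1$ with different first-generation ancestors. For small $s$, two shifted components can meet only if they touched before the shift, necessarily at a contact point $p$. Each $p$ corresponds to one unordered pair of components. If $v$ is on the left, the overlap has length
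\[
s(y_v-y_{v'})_+=s(W_p^--W_p^+)_++O(\rho^ks).
\]
Since $2t_+=|t|+t$, it remains to show that $\sum_p\E(W_p^--W_p^+)=0$.

The point of the $i$th part of $S$ over the endpoint $a_i+\rho e$ of $A_i$ has expected height $\E y_i+\rho\,\E Y_e$. Add these numbers over all $i$ and $e$, with sign $+$ for right endpoints and $-$ for left endpoints. The terms $\E y_i$ cancel, and $L\rho=1$, so the total is $\sum_e\pm\E Y_e$. On the other hand, every endpoint of $A_i$ is either an endpoint of $A$ or a contact point. So the total is also $\sum_e\pm\E Y_e+\sum_p\E(W_p^--W_p^+)$.
\end{proof}

We do not know that $P_s\nu$ has a density for every small $s$, so we average over $s$. Let $(X_j,X_j^*)\in\R^2$ be the difference of two independent copies of $\sum_{l<j}\rho^lb^{(l)}$.

\begin{lemma}[Non-concentration]\label{lem:conc}
There is $\chi\in(0,\frac12]$ such that
\[
\P\bigl[|X_j|\le\rho^j,\ |X_j^*|\le h\bigr]\lesssim\rho^jh^\chi\qquad\text{for all $j\ge0$ and $h\ge\rho^j$}.
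\]
\end{lemma}

\begin{proof}
Write $b^{(l)}=(a_{i_l},y^{(l)})$. The word $v=(i_0,\dots,i_{j-1})$ is uniformly distributed. The $L^j$ numbers $a_v$ are $c\rho^j$-separated, because $A$ contains an interval. So, given $v$, only $O(1)$ words of the second copy allow $|X_j|\le\rho^j$, and each has probability $\rho^j$. It therefore suffices to prove that
\begin{equation}\label{eq:levy}
\E\,\sup_t\,\P\Bigl[\Bigl|\sum_{l<j}\rho^ly^{(l)}-t\Bigr|\le h\Bigm|v\Bigr]\lesssim h^\chi .
\end{equation}

Given $v$, let $\tilde y^{(l)}$ be independent copies of the $y^{(l)}$. The model is non-deterministic, so some $y_i$ is not constant. Hence, for some $c_0>0$, the events $|y^{(l)}-\tilde y^{(l)}|\ge c_0$ have probability at least $c_0$. Unconditionally, these events are independent. Fix a large integer $d$ and a large constant $C$. Call $l$ \emph{active} if $d$ divides $l$, $\rho^l\ge Ch$, and the $l$th event occurs. Let $K$ be the number of active indices.

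Exchanging $y^{(l)}$ and $\tilde y^{(l)}$ on a subset of the active indices preserves the law conditional on $v$ and on the active set. Two different subsets give sums that differ by at least $c_0\rho^l-O(\rho^{l+d})>2h$, where $l$ is the first index at which the subsets differ. So the conditional probability in \eqref{eq:levy} is at most $\E[2^{-K}\mid v]$. Finally,
\[
\E2^{-K}\le(1-c_0/2)^{\#\{l\ge0:\ d\mid l,\ \rho^l\ge Ch\}}\lesssim h^\chi
\]
for a suitable $\chi\in(0,\frac12]$.
\end{proof}

The next lemma is a localized form of Kaufman's averaging argument \cite{Kaufman}.

\begin{lemma}[Approximation for most slopes]\label{lem:approx}
For almost every $s\in(0,1)$, the measure $P_s\nu$ has a density $f_s\in L^2$. For all $k\ge0$ and $0<s_0\le1$,
\[
\int_0^{s_0}\|f_s-g_{s,k}\|_2^2\,ds\lesssim\rho^{\chi k}s_0^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j(\zeta)=\prod_{l<j}\hat\beta(\rho^l\zeta)$. Then $\hat g_{s,j}(\xi)=\Pi_j(\xi,s\xi)\hat f_0(\rho^j\xi)$, and $\hat f_0(\xi)=\hat\beta(\xi,0)\hat f_0(\rho\xi)$. Thus
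\[
(\hat g_{s,j+1}-\hat g_{s,j})(\rho^{-j}\xi)=\Pi_j(\rho^{-j}\xi,\rho^{-j}s\xi)\,\hat f_0(\rho\xi)\,\bigl(\hat\beta(\xi,s\xi)-\hat\beta(\xi,0)\bigr).
\]
The last factor is $O(\min(1,|s\xi|))$. Since $A$ is a finite union of intervals, $|\hat f_0(\rho\xi)|\lesssim(1+|\xi|)^{-1}$. Put $\Gamma_j(\zeta)=|\Pi_j(\rho^{-j}\zeta)|^2$. Plancherel's theorem and the substitution $\zeta=(\xi,s\xi)$ give
\begin{equation}\label{eq:cone}
\int_0^{s_0}\|g_{s,j+1}-g_{s,j}\|_2^2\,ds\lesssim\rho^{-j}\int_{|\zeta_2|\le s_0|\zeta_1|}\Gamma_j(\zeta)\,\frac{\min(1,|\zeta_2|)^2}{(1+|\zeta_1|)^2|\zeta_1|}\,d\zeta .
\end{equation}

Let $R$ be an axis-parallel rectangle with center $\zeta^0$, width $1$ and height $h\le1$. Choose an integrable $\psi\ge\one_{[-1,1]}$ with $\hat\psi$ supported in $[-1,1]$. Note that $\Gamma_j$ is the characteristic function of $\rho^{-j}(X_j,X_j^*)$. By Lemma~\ref{lem:conc},
\begin{align*}
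\int_R\Gamma_j&\le\int\Gamma_j(\zeta)\,\psi(\zeta_1-\zeta_1^0)\,\psi\Bigl(\frac{\zeta_2-\zeta_2^0}{h}\Bigr)d\zeta\\
&\lesssim h\,\P\bigl[|X_j|\le\rho^j,\ |X_j^*|\le\rho^j/h\bigr]\lesssim h^{1-\chi}\rho^{(1+\chi)j}.
\end{align*}

Cut the cone in \eqref{eq:cone} into the parts $m-1\le|\zeta_1|\le m$, for $m\ge1$. If $ms_0\le1$, the part is covered by four rectangles of height $ms_0$, and the weight on it is $O(s_0^2/m)$. If $ms_0>1$, it is covered by $O(ms_0)$ unit squares, and the weight is $O(m^{-3})$. So \eqref{eq:cone} is at most a constant times
\[
\rho^{\chi j}\Bigl(s_0^2\sum_{m\le1/s_0}\frac{(ms_0)^{1-\chi}}{m}+s_0\sum_{m>1/s_0}\frac1{m^2}\Bigr)\lesssim\rho^{\chi j}s_0^2 .
\]
The square roots of these bounds are summable in $j$. Hence $g_{s,j}$ converges in $L^2$ for almost every $s$, and the limit must be the density of the weak limit $P_s\nu$. Minkowski's inequality gives the stated estimate.
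\end{proof}

\begin{proposition}\label{prop:columnar}
We have $\gamma>0$. For every small $\eps>0$ there is $s_1\in(0,\eps)$ such that, for all large $n$,
\[
\frac n{\log n}\int_0^{s_1}\mu_n(P_s)\,ds=\frac2\gamma+O(\eps).
\]
\end{proposition}

\begin{proof}
Choose $k$ with $\rho^{\chi k}\le\eps^3$. Choose $s_1<\eps$ so that Lemma~\ref{lem:overlap} and Theorem~\ref{thm:decay}(2) apply for $s\le s_1$. In particular,
\begin{equation}\label{eq:crude}
\mu_n(P_s)\lesssim\min(1,1/(ns))\qquad\text{for }0<s\le s_1 .
\end{equation}
Write $f=f_s$ and $g=g_{s,k}$. Call $s\le s_1$ \emph{good} if $f$ exists and $\|f-g\|_2^2\le\eps^2s$. By Lemma~\ref{lem:approx}, the values that are not good occupy a proportion $O(\eps)$ of each interval $[s_0/2,s_0]$ with $s_0\le s_1$.

\emph{Step 1: the variance.} Let $s$ be good. Both $f$ and $g$ vanish outside $A(Cs)$. So for $i\ne j$, the supports of $U_if$ and $U_ig$ meet those of $U_jf$ and $U_jg$ only within $A_i(Cs)\cap A_j(Cs)$. This set has measure $O(s)$. Since $g\le2/|A|$,
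\[
|\cB(f)-\cB(g)|\lesssim\|f-g\|_2^2+\sqrt s\,\|f-g\|_2\lesssim\eps s .
\]
By \eqref{eq:VB} and Lemma~\ref{lem:overlap}, $\cV(f)=(\gamma+O(\eps))s$.

\emph{Step 2: the lower bound.} Let $H=4/|A|$. Where $f>H$ we have $f\le2(f-g)$. Hence $\int_{\{f>H\}}f^2\le4\eps^2s$. Proposition~\ref{prop:lower} gives, for good $s$ and $n\ge1$,
\begin{equation}\label{eq:collower}
1/\mu_n(P_s)\le H/\eps+(\gamma/2+O(\eps))\,ns .
\end{equation}
Compare this with \eqref{eq:crude} for a fixed good $s$, as $n\to\infty$. We get $\gamma+O(\eps)\gtrsim1$. As $\eps$ is arbitrary, $\gamma>0$.

\emph{Step 3: the upper bound.} By \eqref{eq:gsk}, $g$ has total variation $O_k(1)$. Hence $\|g*\eta_r-g\|_2^2\lesssim_kr$. Take $r=c_\eps s$, with $c_\eps\in(0,1)$ so small that this square norm is at most $\eps^2s$. For good $s$, the function $\varphi=f*\eta_r$ then satisfies
\[
\|\varphi-f\|_2\le3\eps\sqrt s,\qquad\|\varphi\|_\infty\le\|g\|_\infty+r^{-1/2}\|f-g\|_2\lesssim_\eps1 .
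\]
By Step 1, $\cV(\varphi)\ge\kappa:=(\gamma-C\eps)s$. Put $s_n=\log^2n/n$. For $s\ge s_n$, \eqref{eq:crude} gives $\mu_{\lfloor\tau n\rfloor}(P_s)\log n\lesssim_\tau1/\log n$. So Proposition~\ref{prop:upper} applies along any sequence of good slopes $s\in[s_n,s_1]$. Together with \eqref{eq:collower}, this shows that for all large $n$,
\begin{equation}\label{eq:good}
ns\,\mu_n(P_s)=2/\gamma+O(\eps)\qquad\text{for all good }s\in[s_n,s_1].
\end{equation}

\emph{Step 4: integration.} By \eqref{eq:crude}, the interval $(0,s_n)$ contributes $O(\log\log n/n)$ to the integral. The values in $[s_n,s_1]$ that are not good have $ds/s$-measure $O(\eps\log n)$, so they contribute $O(\eps\log n/n)$. The good values have $ds/s$-measure $(1+O(\eps))\log n$ for large $n$, and \eqref{eq:good} applies to them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that no direction is columnar. By Lemma~\ref{lem:var}(1) and Theorem~\ref{thm:decay}, the functions $\theta\mapsto n\,\E|\proj_\theta E_n|$ have a common integrable majorant. By \eqref{eq:pointwise} and dominated convergence,
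\[
n\,\E\Fav(E_n)\to\int_0^\pi\frac2{V(\theta)}\,d\theta<\infty .
\]
For non-overlapping models the limit is positive, by Lemma~\ref{lem:positive}.

Now suppose that there are columnar directions. Apply Proposition~\ref{prop:columnar} on both sides of each of them, noting that reflection in $y$ does not change $\Delta$. By \eqref{eq:jac}, a small neighborhood of a columnar direction $\theta$ contributes
\[
\Bigl(\frac{4|A_\theta|^2}{\Delta(\theta)}+O(\eps)\Bigr)\frac{\log n}{n}
\]
to $\E\Fav(E_n)$, for large $n$. By Theorem~\ref{thm:decay}, all remaining directions together contribute $O_\eps(1/n)$. Letting $n\to\infty$ and then $\eps\to0$, we get $\frac n{\log n}\E\Fav(E_n)\to c_\X\in(0,\infty)$. In this case $N$ is constant, so $Z=1$.

In both cases, Proposition~\ref{prop:as} gives the almost-sure limits for $E_n=S_n$ and for $E_n=S(\rho^n\diam J_0)$. Since $\Fav(S(r))$ is monotone in $r$, the latter extend to the limit as $r\downarrow0$.\qed

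\appendix

\section{The lower bound for non-overlapping models}\label{sec:positive}

The following is Mattila's energy argument \cite{Mattila}, carried out in expectation.

\begin{lemma}\label{lem:positive}
If the pieces $h_i(J_0)$ almost surely have disjoint interiors, then $\E\Fav(S_n)\gtrsim1/n$.
\end{lemma}

\begin{proof}
Let $\Xi(\theta,t)$ be the number of $v$ with $|v|=n$ and $t\in\proj_\theta h_v(J_0)$. Then $\E\iint\Xi\,dt\,d\theta=\Fav(J_0)>0$, and
\[
\iint\Xi^2\,dt\,d\theta\lesssim\sum_{|v|=|v'|=n}\frac{\rho^{2n}}{\max(\rho^n,|b_v-b_{v'}|)} .
\]
Let $0\le j\le n$. If $|b_v-b_{v'}|\lesssim\rho^j$, then the ancestors of $v$ and $v'$ in generation $j$ are within $O(\rho^j)$ of each other. By comparing areas, a piece of generation $j$ has only $O(1)$ such neighbors. So the number of these pairs is at most a constant times the sum, over the pieces of generation $j$, of the squared number of descendants in generation $n$. Since $\sup_k\E Z_k^2<\infty$, its expectation is $O(\rho^{-j}\rho^{-2(n-j)})$.

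Each of the $n+1$ scales therefore contributes $O(1)$ in expectation, and $\E\iint\Xi^2\lesssim n$. The Cauchy--Schwarz inequality gives $\Fav(J_0)^2\le\E\Fav(S_n)\cdot\E\iint\Xi^2$, which proves the lemma.
\end{proof}

\end{document}
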